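# Rogue-wave and lump patterns associated with the degenerate third Painlevé equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that Ohyama polynomials, whose roots give the poles of the algebraic solutions of the degenerate third Painlevé equation, govern rogue-wave and lump patterns. This answers a question of Yang and Yang. As the background of the Manakov system approaches its double-root state, an explicit family of rogue waves labelled by two integers $m,n$ splits into a core determined by $m+n$ and one fundamental rogue wave for each root of the Ohyama polynomial $\rho_{m-n}$. The locations are obtained in closed form, and the error bound is uniform on the whole plane. The same patterns occur in lumps of the Kadomtsev–Petviashvili-I (KPI) equation. In the Boussinesq equation the link is exact: every Ohyama polynomial of odd index is the tau function of a rogue wave at time zero. Our splitting theorem also contains the known Umemura patterns of the nonlinear Schrödinger (NLS) and KPI equations. If the number of wave components may grow, it realizes the poles of every rational solution of the fifth and sixth Painlevé equations as well.

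## 1. Introduction

A high-order rogue wave or lump can separate into many copies of the lowest-order wave, and these copies form regular figures. Such figures often turn out to be pole sets of solutions of the Painlevé equations $\mathrm{P_I},\dots,\mathrm{P_{VI}}$. It is natural to ask which Painlevé solutions appear in this way, and in which wave equations.

Several cases are known. Poles of a $\mathrm{P_I}$ solution locate the spikes of the semiclassical NLS equation [1]. Yablonskii–Vorob'ev and Okamoto polynomials, which belong to $\mathrm{P_{II}}$ and $\mathrm{P_{IV}}$, describe rogue waves with a large internal parameter [2, 3]. More general Wronskians describe vector rogue waves with large parameters [4–6], and the generalized Hermite and Okamoto polynomials of $\mathrm{P_{IV}}$ were treated in [7]. Yang and Yang [8] added the generic $\mathrm{P_{III}}$ equation by finding Umemura-polynomial patterns in the NLS, Boussinesq and KPI equations. They left two questions open:

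1. Do the Ohyama polynomials of the degenerate $\mathrm{P_{III}}$ equation predict rogue-wave and lump patterns?
2. Do $\mathrm{P_V}$ and $\mathrm{P_{VI}}$ predict wave patterns?

Xie and Yu [9] have since obtained lump patterns of a variant Toda lattice from the generalized Laguerre polynomials, which give one family of rational $\mathrm{P_V}$ solutions. We know of no earlier result for Ohyama polynomials or for $\mathrm{P_{VI}}$.

In this paper we answer the first question. The degrees $1,2,4,6,9,\dots$ of the Ohyama polynomials are mostly not triangular, so we turn from the scalar NLS equation to the two-component Manakov system. The splitting there is driven by the background: two simple roots of its characteristic equation lie at a distance of order $1/|A|$, where $|A|\gg1$. Our main result, Theorem 2, shows that this one system produces every Ohyama polynomial, with or without a central core. Theorems 3 and 4 treat the Boussinesq and KPI equations.

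The asymptotic tool is Theorem 1. It recovers the NLS and KPI theorems of [8] with an error bound valid on the whole plane. It also answers the second question for all rational solutions, provided the number of components may depend on the solution (Theorem 5).

Section 2 introduces the Ohyama polynomials and derives the determinant form that we need. Section 3 treats rogue waves, Section 4 treats lumps, and Section 5 treats $\mathrm{P_V}$ and $\mathrm{P_{VI}}$. Section 6 concludes.

## 2. Ohyama polynomials associated with the degenerate third Painlevé equation

### 2.1 Ohyama polynomials in algebraic solutions

The degenerate third Painlevé equation of type $D_7$ can be written as
$$Y''=\frac{(Y')^2}{Y}-\frac{Y'}{Z}+\frac{8Y^2-2n}{Z}-\frac1Y .\tag{2.1}$$
Put $\delta=z\,d/dz$, and let $\varepsilon_n=2$ for even $n$ and $\varepsilon_n=1$ for odd $n$. The Ohyama polynomials are defined by $\rho_{-1}=\rho_0=1$ and
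$$y_n:=z^{\varepsilon_n}\frac{\rho_{n+1}\rho_{n-1}}{\rho_n^2}=z^2+nz-2\delta^2\ln\rho_n,\qquad n\ge0 .\tag{2.2}$$
They are monic polynomials, and $Y=y_n(3Z^{2/3})/(18Z)$ is the algebraic solution of (2.1) [10, 11]. The first few are
$$\rho_1=1,\quad \rho_2=z+1,\quad \rho_3=z^2+4z+5,\quad \rho_4=z^4+10z^3+40z^2+70z+35 .$$

### 2.2 Properties of Ohyama polynomials and their roots

The following facts belong to the standard theory of (2.1); see [10–12]. We include a proof in our normalization.

**Lemma 1.** *For $n\ge0$,*
$$\rho_{n+1}\rho_{n-1}-\rho_{n+1}'\rho_{n-1}+\rho_{n+1}\rho_{n-1}'=z^{2-\varepsilon_n}\rho_n^2 .\tag{2.3}$$
*The roots of $\rho_n$ are nonzero and simple, and none is a root of $\rho_{n\pm1}$.*

Thus the roots of $\rho_n$ are exactly the nonzero poles of $Y$ in the variable $z=3Z^{2/3}$.

**Proof.** Let $g_n=z-\delta\ln(\rho_{n+1}/\rho_{n-1})$. Then (2.3) reads $g_ny_n=z^3$, and (2.2) gives
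$$2\delta g_n=y_{n+1}-y_{n-1},\qquad \delta\ln(y_{n-1}y_n)=3+g_{n-1}-g_n\qquad(n\ge1).\tag{2.4}$$
We prove by induction that
$$g_ny_n=g_{n+1}y_{n+1}=z^3,\qquad y_{n+1}=g_n^2+3ng_n+\delta g_n .\tag{2.5}$$
For $n=0$ this follows from $g_0=z$, $g_1=z^2/(z+1)$, $y_0=z^2$ and $y_1=z^2+z$.

Assume (2.5) for $n-1$. The second relation in (2.4) gives
$$g_n+3n-\delta\ln g_n=g_{n-1}+3(n-1)+\delta\ln g_{n-1}=\frac{y_n}{g_{n-1}}=\frac{y_{n-1}}{g_n}.$$
With the first relation, this yields $y_{n\pm1}=g_n^2+3ng_n\pm\delta g_n$. The second relation, used at $n$ and $n+1$, also gives
$$g_{n\pm1}y_{n\pm1}=(g_n\pm\delta\ln g_n)y_{n\pm1}\mp\delta y_{n\pm1}.$$
The difference of these two expressions is $g_n\,\delta[2g_n-(y_{n+1}+y_{n-1})/g_n]=0$. This proves (2.5).

Suppose that $\rho_{n-1},\rho_n,\rho_{n+1}$ do not vanish at $0$. Then $g_n\sim cz^{\varepsilon_{n+1}}$ as $z\to0$, with $c\ne0$. By (2.5), $y_{n+1}\sim(3n+\varepsilon_{n+1})cz^{\varepsilon_{n+1}}$, so $\rho_{n+2}(0)\ne0$.

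Finally, suppose that $\rho_{n-1}$ and $\rho_n$ are coprime and $\rho_n(z_0)=0$. Equation (2.3) at $n-1$ shows that $\rho_n'(z_0)\ne0$. The right side of (2.2) then has a double pole at $z_0$, so $\rho_{n+1}(z_0)\ne0$. Induction completes the proof. □

### 2.3 Determinant form of Ohyama polynomials

Harrow and Hone [12] expressed $\rho_n$ as a Wronskian of generalized eigenfunctions of a Schrödinger operator. Determinant formulas are also the subject of a report by Ohta, Masuda and Kajiwara [13], which we know only by citation. We therefore claim no priority for the existence of such formulas. What we need is a form adapted to the Manakov system, and we describe it with Wilson's spaces of conditions [14].

A *local functional* of order $r$ at $k_0$ is a map $h\mapsto\sum_{i\le r}c_ih^{(i)}(k_0)$ with $c_r\ne0$. A *local space* $\mathcal L$ is the span of finitely many local functionals. It has a basis $\ell_1,\dots,\ell_N$ of local functionals whose orders at each point are distinct. Put
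$$\tau(z,s)=\operatorname{Wr}_z\big[\ell_1(e^{zk+sk^2}),\dots,\ell_N(e^{zk+sk^2})\big],\qquad \tau(z)=\tau(z,0),\qquad \dot\tau(z)=\partial_s\tau(z,0).\tag{2.6}$$
The function $\tau(z)$ is an exponential times a nonzero polynomial.

For an increasing vector $\nu$ of $N$ nonnegative integers, write $|\nu|=\sum\nu_\alpha-N(N-1)/2$. The *index vector* $\Lambda=(n_1<\dots<n_N)$ of $\mathcal L$ lists the pivot columns of the matrix $(\ell_\alpha(k^r))_{\alpha\le N,\,r\ge0}$. Thus $r\notin\Lambda$ exactly when $\mathcal L$ annihilates a polynomial of degree $r$, and $\tau$ vanishes to order $|\Lambda|$ at $z=0$.

Now take
$$P(k)=k^3-\tfrac34k,\qquad k_1=-\tfrac12,\qquad k_2=\tfrac12 .$$
Near each critical point $k_i$, the function $\epsilon_i=\sqrt{P(k)-P(k_i)}$ is a local coordinate. Given integers $(m_1,m_2)=(m,n)$, let $W_{m,n}$ consist of the functions holomorphic on $\mathbb C\setminus\{k_1,k_2\}$ that near each $k_i$ have the form
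$$F_i(\epsilon_i^2)+\epsilon_i^{2m_i+1}G_i(\epsilon_i^2),\qquad F_i,G_i\text{ holomorphic}.$$

Fix an integer $L\ge\max(0,-2m-1,-2n-1)$ and put $q=(k-k_1)^L(k-k_2)^L$. For entire $h$, we have $h/q\in W_{m,n}$ exactly when the following Laurent coefficients vanish:
$$[\epsilon_i^r]\,(h/q),\qquad r\ge-L,\qquad r\text{ even and negative, or }r\text{ odd and }r\le2m_i-1 .\tag{2.7}$$
These are $L+m_i$ local functionals at $k_i$, of the distinct orders $r+L$. We call their span $\mathcal L_{m,n}$ and its Wronskian $\tau_{m,n}$. Let $\Lambda_d=(1,2,4,5,7,\dots)$ consist of the first $d$ positive integers not divisible by $3$.

**Lemma 2.** *Let $m\ge n$ and $d=m+n\ge-1$.*

1. *With a constant $c\ne0$,*
$$\tau_{m,n}(z)=c\,e^{(n-m)z/2}\,z^{\lfloor(d+1)^2/4\rfloor}\,\rho_{m-n}(z).\tag{2.8}$$
2. *At each root $z_0$ of $\rho_{m-n}$, we have $\dot\tau_{m,n}(z_0)/\tau_{m,n}'(z_0)=(d+1)/z_0$.*
3. *For $d\ge0$, the index vector of $\mathcal L_{m,n}$ is $(0,1,\dots,2L-1)$ followed by $2L+\Lambda_d$.*

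**Proof.** Put $j=m-n$ and $e_d=\lfloor(d+1)^2/4\rfloor$.

*Part 1.* In this part we allow any integer $d$. If $\tau_{m,n}(z)\ne0$, then $W_{m,n}$ contains exactly one function $\psi_{m,n}=e^{zk}r(k)$ with $r$ rational and $r\sim k^d$ at infinity. Indeed, $qr$ is a monic polynomial of degree $N=2L+d$, and (2.7) is a linear system for its coefficients with determinant $\tau_{m,n}(z)$. Cramer's rule gives
$$\psi_{m,n}=e^{zk}k^d\Big(1-\frac{\tau_{m,n}'}{\tau_{m,n}}\,\frac1k+O(k^{-2})\Big).\tag{2.9}$$
In particular, $\tau_{m,n}(z)$ depends on $L$ only through a constant factor.

The operator $d/dP$ maps $W_{m,n}$ into $W_{m-1,n-1}$. By uniqueness, $d\psi_{m,n}/dP=(z/3)\psi_{m-1,n-1}$ for generic $z$. Comparing the $1/k$ terms gives $\tau_{m,n}\propto z^d\tau_{m-1,n-1}$. Since $e_d-e_{d-2}=d$, it follows that
$$\tau_{m,n}\propto e^{-jz/2}z^{e_d}R_j(z),$$
where $R_j$ is a monic Laurent polynomial depending only on $j$. From $\tau_{0,0}\propto1$ and $\tau_{1,0}\propto ze^{-z/2}$ we get $R_0=R_1=1$.

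For a common $L$, each of $\mathcal L_{m+1,n}$ and $\mathcal L_{m,n+1}$ adds one functional to $\mathcal L_{m,n}$, and $\mathcal L_{m+1,n+1}$ adds both. Jacobi's identity for Wronskians therefore gives
$$\operatorname{Wr}[\tau_{m,n+1},\tau_{m+1,n}]=\pm\tau_{m,n}\tau_{m+1,n+1}.$$
We have $e_d+e_{d+2}-2e_{d+1}=2-\varepsilon_j$. Hence the $R_j$ satisfy (2.3), with the constant factor fixed by the leading coefficients. This is a first-order linear equation for $R_{j+1}$, and its homogeneous solution $e^zR_{j-1}$ is not rational. By induction, $R_j=\rho_j$.

*Part 2.* Write $\tau=\tau_{m,n}$ and $\tau_+=\tau_{m+1,n}$. Two Wronskians (2.6) that differ by one added function satisfy the modified KP identity [15]
$$\tau_+''\tau-2\tau_+'\tau'+\tau_+\tau''=\dot\tau_+\tau-\tau_+\dot\tau .$$
By Lemma 1, $\tau_+(z_0)\ne0$. Therefore $\dot\tau/\tau'=2\tau_+'/\tau_+-\tau''/\tau'$ at $z_0$.

Near $z_0$, (2.2) gives $y_j=2zz_0/(z-z_0)^2+O(1)$. From this and (2.3) we find, at $z_0$,
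$$(\ln\rho_{j+1})'+(\ln\rho_{j-1})'=\frac{\rho_j''}{\rho_j'}+\frac{1-\varepsilon_j}{z_0},\qquad(\ln\rho_{j+1})'-(\ln\rho_{j-1})'=1 .$$
Inserting (2.8), we obtain
$$\frac{\dot\tau}{\tau'}=\frac{2e_{d+1}-2e_d+1-\varepsilon_j}{z_0}=\frac{d+1}{z_0}.$$

*Part 3.* For $d=-1,0$ we have $\tau_{m,n}(0)\ne0$, so $W_{m,n}$ contains rational functions of every degree at least $d$. (Degree means the order of growth at infinity.)

If $h\in W_{m-1,n-1}$ is one of the rational functions already found, then $h\,dP=2h\,\epsilon_i\,d\epsilon_i$ has no residues. Its primitive is a rational function in $W_{m,n}$ whose degree is larger by $3$. Constants also lie in $W_{m,n}$. By induction, for $d\ge0$ every nonnegative degree outside $\Lambda_d$ occurs in $W_{m,n}$.

Multiplying by $q$, we see that the index vector lies inside the stated list. Both have $2L+d$ entries, so they agree. □

## 3. Rogue wave patterns associated with Ohyama polynomials in the Manakov system

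The $M$-component focusing NLS equation is
$$iu_{j,t}+\tfrac12u_{j,xx}+\Big(\sum_{l=1}^M|u_l|^2\Big)u_j=0,\qquad1\le j\le M .\tag{3.1}$$
The case $M=2$ is the Manakov system. The plane waves are
$$u_j^0=a_je^{i(b_jx+\omega_jt)},\qquad \omega_j=\sum_la_l^2-b_j^2/2 .$$

We map the half-plane $\Re p>0$ to the unit disc by $w=(p-1)/(p+1)$. A Blaschke product $B(w)$ of degree $M+1$ then specifies a plane wave through
$$\lambda(p):=C\,\frac{B(1)+B(w)}{B(1)-B(w)}=p+i\gamma+\sum_{j=1}^M\frac{a_j^2}{p-ib_j},\qquad C>0,\quad\gamma\in\mathbb R .\tag{3.2}$$
This expansion holds with $a_j>0$ and distinct real $b_j$. The reason is that $\lambda$ has positive real part in the half-plane, is imaginary on its boundary, and has $M+1$ simple poles there, one at infinity. The critical points of $B$ in the disc are the roots of the characteristic equation $\lambda'(p)=0$ on which rogue waves are built.

For a local space $\mathcal L$ supported in the disc, define
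$$\sigma_j=\det_{1\le\alpha,\beta\le N}\Big(\sum_{r\ge0}\ell_\alpha(h_je^{\xi}w^r)\,\overline{\ell_\beta(h_j^{-1}e^{\xi}w^r)}\Big),\qquad0\le j\le M,\tag{3.3}$$
where $h_0=1$, $h_j=(p-ib_j)/(1-ib_j)$ for $j\ge1$, and
$$\xi=(p-1)x+\tfrac i2(p^2-1)t=2\sum_{r\ge1}(x+irt)w^r .\tag{3.4}$$
The ratios $\sigma_j/\sigma_0$ do not depend on the basis. A function $h$ acts on functionals by $(h\ell)(f)=\ell(hf)$.

The next lemma is a form of the Gram solutions in [3, 4, 16]. We verify it by a binary Darboux transformation [17] and a matrix identity of the type used in [18].

**Lemma 3.** *If $B\mathcal L\subset\mathcal L$, then $u_j=u_j^0\,\sigma_j/\sigma_0$ is a nonsingular solution of (3.1). It is a rogue wave: $\sigma_j/\sigma_0$ is rational and tends to a constant of modulus one as $x^2+t^2\to\infty$.*

**Proof.** Define column vectors $\phi$ and $\chi_j$ by
$$\phi_\alpha=\ell_\alpha\Big(\frac{p+1}{\sqrt2}\,e^{px+ip^2t/2}\Big),\qquad\chi_{j,\alpha}=\ell_\alpha\Big(\frac{p+1}{\sqrt2\,(p-ib_j)}\,e^{px+ip^2t/2}\Big).$$
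Put $G=\int_{-\infty}^x\phi\phi^\dagger dx$, which is positive definite, and $g=G^{-1}\phi$. For two points $p,\tilde p$ with images $w,\tilde w$,
$$\sum_{r\ge0}(w\bar{\tilde w})^r=\frac{(p+1)(\bar{\tilde p}+1)}{2(p+\bar{\tilde p})}.$$
Hence $\det G=e^{2Nx}\sigma_0$, and $\sigma_j/\sigma_0$ is a unimodular constant times
$$\det(G-\phi\chi_j^\dagger)/\det G=1-\chi_j^\dagger g .$$

Let $\mathcal S=i\partial_t+\frac12\partial_x^2$, $\psi_j=e^{ib_jx-ib_j^2t/2}$ and $\Omega_j=\psi_j\chi_j^\dagger=\int_{-\infty}^x\psi_j\phi^\dagger dx$. Since $\mathcal S\phi=0$ and $\mathcal S\psi_j=0$, differentiation gives
$$\mathcal S(Gg)=G\,\mathcal Sg+U\phi,\qquad\mathcal S(\Omega_jg)=\Omega_j\,\mathcal Sg+U\psi_j,$$
where $U=(\phi^\dagger g)_x=\partial_x^2\ln\sigma_0$. The first identity gives $\mathcal Sg=-Ug$. The second then gives $(\mathcal S+U)(\psi_j-\Omega_jg)=0$.

Invariance under $B$ implies invariance under $\lambda$. Thus $\phi_x+\sum a_j^2\chi_j=K\phi$ for a constant matrix $K$. Since $\chi_{j,x}=\phi+ib_j\chi_j$, integration yields
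$$KG+GK^\dagger=\phi\phi^\dagger+\sum_ja_j^2\chi_j\chi_j^\dagger .$$
Multiply by $G^{-1}$, take the trace and differentiate in $x$. The result is
$$U=\sum_ja_j^2\big(|1-\chi_j^\dagger g|^2-1\big)=\sum_j\big(|u_j|^2-a_j^2\big).\tag{3.5}$$
This proves (3.1). The exponentials cancel from $\sigma_j/\sigma_0$, so the ratio is rational.

For the decay, suppose that $N_i$ basis elements are supported at the point $w_i$. Put $R=1+|x|+|t|$. Since $\partial_p\xi=x+ipt$, we have $|\xi'(w_i)|\asymp R$ for large $R$, and the higher derivatives are $O(R)$. For $\nu\le r$, a normalized functional of order $r$ takes the value
$$\frac{\xi'(w_i)^{r-\nu}}{(r-\nu)!}\big(1+O(R^{-1})\big)$$
on $e^{\xi-\xi(w_i)}(w-w_i)^\nu$. For $\nu>r$ the value is zero.

Among the maximal minors of these values, the one with $\nu=0,\dots,N_i-1$ has a nonzero Vandermonde leading coefficient. All others are smaller by a factor $O(R^{-1})$. By Cramer's rule,
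$$e^\xi\mathcal L\text{ has a basis within }O(R^{-1})\text{ of the functionals }h\mapsto h^{(r)}(w_i),\quad0\le r<N_i .\tag{3.6}$$
The limiting space is invariant under every multiplication. Hence $\sigma_j/\sigma_0\to\prod_i\big(h_j(w_i)/\overline{h_j(w_i)}\big)^{N_i}$ and $\partial_x^2\ln\sigma_0\to0$. These two limits hold whether or not $B\mathcal L\subset\mathcal L$. □

When $\mathcal L$ is spanned by the Taylor coefficients $[w^r]$ with $r\in\Lambda$, we write $\sigma_j/\sigma_0=1+v_j^\Lambda$. The choice $\Lambda=(1)$ gives the fundamental rogue wave
$$1+v_j(x,t)=\frac{(2x+2it+\theta_j)(2x-2it-\bar\theta_j)+1}{4x^2+4t^2+1},\qquad\theta_j=\frac2{1-ib_j}.\tag{3.7}$$
For $M=1$ and $b_1=0$, this is the Peregrine wave.

### 3.1 A uniform splitting theorem

Let $A$ be a large complex number and put $w=k/(2A)$. We say that $\mathcal L_A$ *contracts to* a local space $\mathcal L$ in the $k$-plane if, in the variable $k$, a basis of $\mathcal L_A$ arises from a basis of $\mathcal L$ by changing the supporting points and coefficients by $O(|A|^{-2})$. The orders are unchanged, and functionals with a common point keep a common point.

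The wavenumbers $b_j$ may differ from their limits by $O(|A|^{-1})$. The functions $v_j$ and $v_j^\Lambda$ below are formed with the limiting values.

**Theorem 1.** *Let $\mathcal L_A$ contract to a space with Wronskian $\tau$ and index vector $\Lambda$. Assume that*

*(i) the nonzero roots of $\tau$ are simple;*

*(ii) for each $r\notin\Lambda$ with $0\le r<\max\Lambda$, the space $\mathcal L_A$ annihilates a holomorphic function $H_r=w^r+O(|A|^{-1})$ on $|w|\le\frac12$.*

*Then, uniformly for $(x,t)\in\mathbb R^2$,*
$$\frac{\sigma_j}{\sigma_0}=1+v_j^\Lambda(x,t)+\sum_{z_0}v_j(x-\hat x_0,t-\hat t_0)+O(|A|^{-1}).\tag{3.8}$$
*The sum runs over the nonzero roots $z_0$ of $\tau$, and*
$$\hat x_0+i\hat t_0=Az_0-\frac{\dot\tau(z_0)}{\tau'(z_0)}\;\frac{Az_0+i\,\Im(Az_0)}{2A}.\tag{3.9}$$

The expansion in minors used below, and the dominance of two minors at a simple root, follow [2, 3]. We also have to handle several colliding spectral points and the regions between the peaks.

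**Proof.** *Step 1: reduction to minors.* For increasing $\nu$, put
$$\Delta_\nu=\det\big(\ell_\alpha(e^\xi w^{\nu_\beta})\big),\qquad\|\Delta\|=\sum_\nu2^{|\nu|}|\Delta_\nu| .$$
Let $\mathbf e_0$ and $\mathbf e_1$ be the coordinate vectors with $|\nu|=0$ and $|\nu|=1$. Let $\Delta_0$ be the $\mathbf e_0$ component.

Multiplication by $h=\sum c_rw^r$, holomorphic in the disc, has norm at most $\sum|c_r|2^{-r}$ on functionals normed by $\sum2^r|\ell(w^r)|$. It therefore induces a bounded operator on $\Delta$. By the Cauchy–Binet formula, each $\sigma_j$ is a bounded sesquilinear form in $\Delta$, and $\sigma_0=\sum|\Delta_\nu|^2$.

Thus $\Phi(\Delta)=\sigma_j/\sigma_0-1$ is invariant under scaling of $\Delta$ and is Lipschitz near any compact set of nonzero vectors. Since $h_j=1$ at $w=0$, we have $\Phi(\mathbf e_0)=0$. Near such compact sets, replacing $b_j$ by its limit changes $\Phi$ by $O(|A|^{-1})$.

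Write $e^\xi=\sum S_rw^r$. The model $v_j^\Lambda$ has minors $\Delta^\Lambda_\nu=\det(S_{n_\alpha-\nu_\beta})$. Only finitely many are nonzero, and $\Delta_\nu^\Lambda$ has degree at most $|\Lambda|-|\nu|$ in $(x,t)$. Moreover $\Delta_\Lambda^\Lambda=1$, and the leading term of $\Delta_0^\Lambda$ is a nonzero multiple of $(x+it)^{|\Lambda|}$. Hence $v_j^\Lambda=O(R^{-1})$, where $R=1+|x|+|t|$. Replacing $\Lambda$ by $(0,\Lambda+1)$ only relabels the nonzero minors, for any exponent $\xi$, so it leaves $v_j^\Lambda$ unchanged.

We will use the following comparison. Suppose that, after scaling,
$$\Delta=\Delta^\Lambda+O\big(R^{|\Lambda|+1}/|A|\big)\,\mathbf e_0+O\big(R^{|\Lambda|}/|A|\big)\qquad\text{for }R\le c|A| .\tag{3.10}$$
Then, after decreasing $c$ if necessary, $\Phi(\Delta)=v_j^\Lambda+O(|A|^{-1})$ in this region. For bounded $R$ this is the Lipschitz property. For large $R$, we have $\Delta_0=\Delta_0^\Lambda(1+O(R/|A|))$, while the other components of $\Delta^\Lambda/\Delta_0^\Lambda$ are $O(R^{-1})$. Therefore $\Delta/\Delta_0-\Delta^\Lambda/\Delta_0^\Lambda=O(|A|^{-1})$, and the Lipschitz property applies again.

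*Step 2: the core.* The matrix $(\ell_\alpha(k^{n_\beta}))$ is invertible in the limit. So for large $|A|$ we can choose a basis of $\mathcal L_A$ with
$$\ell_\alpha(w^{n_\beta})=\delta_{\alpha\beta},\qquad|\ell_\alpha(w^r)|\le(C/|A|)^{r-n_\alpha}\quad(r>n_\alpha).$$
Let $E$ be the largest $|\ell_\alpha(w^r)|$ with $r<n_\alpha$. Applying $\ell_\alpha$ to the functions $H_r$ gives $E\le C(1+E)/|A|$. Hence $E=O(|A|^{-1})$.

Cauchy's estimate on $|w|=1/(2R)$ gives $|S_r|\le C(2R)^r$. For $R\le c|A|$ with $c$ small, summing a geometric series gives
$$\big|\ell_\alpha(e^\xi w^r)-S_{n_\alpha-r}\big|\le C\,\frac R{|A|}\,R^{n_\alpha}(4R)^{-r}\qquad(r\ge0).$$
Also $|S_{n_\alpha-r}|\le CR^{n_\alpha}(4R)^{-r}$. Expanding the determinants, we find
$$|\Delta_\nu-\Delta_\nu^\Lambda|\le C\,\frac R{|A|}\,R^{|\Lambda|}(4R)^{-|\nu|}.$$
Summation over $\nu$ gives (3.10).

*Step 3: the simple roots.* Put $z=(x+it)/A$ and $s=(x+2it)/(2A^2)$. For bounded $z$ and $k$, we have $\xi=zk+sk^2+O(|A|^{-2})$ and $s=O(|A|^{-1})$. Up to a common factor,
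$$\Delta_\nu=(2A)^{-|\nu|}\det\big(\ell_\alpha(e^\xi k^{\nu_\beta})\big),\tag{3.11}$$
where we use the convergent basis, so that the last determinant is at most $C^{1+|\nu|}$ in modulus. Consequently
$$\Delta=\big(\tau(z)+s\dot\tau(z)\big)\mathbf e_0+\frac{\tau'(z)}{2A}\,\mathbf e_1+O(|A|^{-2}).\tag{3.12}$$

Near a nonzero root, put $X=x-\hat x_0+i(t-\hat t_0)$ and $\hat R=1+|X|$. The choice (3.9) cancels the constant term of order $1/A$, so
$$\tau(z)+s\dot\tau(z)=\tau'(z_0)\,X/A+O(\hat R^2/|A|^2).$$
It follows that
$$\frac{2A}{\tau'(z_0)}\,\Delta=2X\mathbf e_0+\mathbf e_1+O(\hat R^2/|A|)\,\mathbf e_0+O(\hat R/|A|).$$
This is (3.10), centred at $(\hat x_0,\hat t_0)$, for the index vector $(0,\dots,N-2,N)$. The corresponding model is the fundamental wave (3.7).

*Step 4: the rest of the plane.* If $z$ is bounded and stays away from the roots of $\tau$, then (3.12) gives $\Delta/\Delta_0=\mathbf e_0+O(|A|^{-1})$.

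For large $|z|$ and bounded $k$, we have $\partial_k\xi=z(1+O(|A|^{-1}))$, and the higher derivatives are $O(|z|)$. The proof of (3.6) therefore applies in the variable $k$, uniformly in $A$, with $|z|$ in place of $R$. In the resulting basis of $e^\xi\mathcal L_A$, the determinant in (3.11) with $|\nu|=0$ is close to a nonzero confluent Vandermonde determinant. The others are at most $C^{1+|\nu|}$. Again $\Delta/\Delta_0=\mathbf e_0+O(|A|^{-1})$.

Thus $\Phi=O(|A|^{-1})$ outside the regions of Steps 2 and 3. Each model term in (3.8) is $O(|A|^{-1})$ outside its own region, so (3.8) holds everywhere. □

**Remark (Umemura patterns).** Take $M=1$, $B=w^2$ and $w=\tanh(\epsilon/2)$. The NLS rogue waves with the Umemura-type parameters of [8] are given by (3.3) with
$$\ell_\alpha(h)=[\epsilon^{2\alpha-1}]\,(1+A\epsilon)^\mu h,\qquad1\le\alpha\le N .$$
The even parts of the exponents, which are dropped in [8], do not change the span. Since $A\epsilon=k+O(|A|^{-2})$, these spaces contract to one whose Wronskian is the Umemura polynomial $U_N(z;\mu)$, with $\dot\tau=0$.

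By [8, Lemma 1], the nonzero roots are simple. Zero is a root only for integers $\mu$ with $|\mu|<N$, and then has multiplicity $N_0(N_0+1)/2$, where $N_0=N-|\mu|$. In that case we may assume $\mu\ge0$ by changing the sign of $A$.

The limiting space annihilates $(1-k)^\mu k^{2r}$, so the multiplicity forces
$$\Lambda=(0,\dots,\mu-1,\ \mu+1,\ \mu+3,\dots,\mu+2N_0-1).$$
Condition (ii) holds with $H_{\mu+2r}=\big(w-w/(A\epsilon)\big)^\mu w^{2r}$. Thus Theorem 1 contains [8, Theorem 1] and makes its error bound uniform.

### 3.2 Rogue patterns near the double-root background

We now take $M=2$ and
$$B_A(w)=\frac{w(w^2-c_A)}{1-\bar c_Aw^2},\qquad c_A=\frac3{16A^2}.\tag{3.13}$$
For real $A$, the background (3.2) is
$$b_1=-b_2=b,\qquad b^2=\frac{1-c_A}{3+c_A},\qquad a_1^2=a_2^2=\frac{b^{-2}-b^2}2 .$$
As $|A|\to\infty$, we have $B_A\to w^3$. The limit is the double-root background $a_1=a_2=|b_1-b_2|=2/\sqrt3$, of the type studied in [3].

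In the variable $k$,
$$(2A)^3B_A=P_A(k):=\frac{P(k)}{1-\eta k^2},\qquad\eta=\frac3{64|A|^4}.\tag{3.14}$$
Let $\mathcal L^A_{m,n}$ be defined by (2.7), with $P_A$ and its two critical points near $\mp\frac12$ in place of $P$ and $k_1,k_2$.

For $m,n\ge0$ one may take $L=0$. The space then consists of the first $m$ odd Taylor coefficients in $\epsilon_1$ and the first $n$ in $\epsilon_2$. It describes a rogue wave of orders $m$ and $n$ at the two simple roots, with no internal parameters switched on.

**Theorem 2.** *Let $m\ge n$ be integers with $m+n\ge-1$. For large $|A|$, the space $\mathcal L^A_{m,n}$ gives a rogue wave of the Manakov system on the background (3.13). Uniformly for $(x,t)\in\mathbb R^2$ and $j=1,2$,*
$$\frac{u_j}{u_j^0}=1+V_j(x,t)+\sum_{\rho_{m-n}(z_0)=0}v_j(x-\hat x_0,t-\hat t_0)+O(|A|^{-1}),\tag{3.15}$$
*where the fundamental rogue waves are located at*
$$\hat x_0+i\hat t_0=Az_0-\frac{m+n+1}2\Big(1+i\,\frac{\Im(Az_0)}{Az_0}\Big).\tag{3.16}$$

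1. *If $m+n\ge1$, then $V_j=v_j^{\Lambda_{m+n}}$. This core is the double-root rogue wave with the $m+n$ indices $1,2,4,5,\dots$.*
2. *If $m+n=0$ or $-1$, then $V_j=0$, and the whole field consists of the Ohyama pattern. Every Ohyama polynomial occurs in this way.*

**Proof.** Multiplication by $P_A-P_A(k_i)=\epsilon_i^2$ lowers the exponent $r$ in (2.7) by two. The result is another functional in the list, or zero if $r-2<-L$. Hence $B_A\mathcal L^A_{m,n}\subset\mathcal L^A_{m,n}$, and Lemma 3 gives a rogue wave.

The critical points and local coordinates of $P_A$ are analytic in $\eta$. So $\mathcal L^A_{m,n}$ contracts to $\mathcal L_{m,n}$. The $b_j$ differ from their limits by $O(|A|^{-2})$. Condition (i) of Theorem 1 follows from (2.8) and Lemma 1.

If $m+n=0$ or $-1$, then $\tau_{m,n}(0)\ne0$. Thus $\Lambda=(0,\dots,N-1)$, condition (ii) is empty, and $v_j^\Lambda=0$.

If $m+n\ge1$, then by Lemma 2(3) the integers missing from $\Lambda$ below its maximum have the form $2L+3r$. The space $\mathcal L^A_{m,n}$ annihilates
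$$(2A)^{-2L}q\,B_A^{\,r}=w^{2L+3r}+O(|A|^{-2}),$$
because $B_A^{\,r}$ is holomorphic and even in both local coordinates. So condition (ii) holds. Also $v_j^\Lambda=v_j^{\Lambda_{m+n}}$, by the relabelling in Step 1 above.

Theorem 1 now gives (3.15). Inserting Lemma 2(2) in (3.9) gives (3.16). □

### 3.3 Two worked examples

Take $n=L=0$ and real $A$, and put $\kappa=k+\frac12$. Then $\epsilon_1^2\propto\kappa^2(1-\frac23\kappa)$, and Lagrange inversion gives
$$\ell_\alpha(h)\propto[\kappa^{2\alpha-2}]\;h'(k)\,\big(1-\tfrac23\kappa\big)^{1/2-\alpha}.$$

For $m=2$, the Wronskian (2.6) is an exponential factor times
$$(z-s)^3+(z-s)^2-2s .$$
At $s=0$ this is $z^2\rho_2(z)$, and $\dot\tau/\tau'=-3$ at $z_0=-1$. Both agree with Lemma 2. The wave splits into a core with indices $(1,2)$ and one fundamental wave at $(-A-\frac32,\,0)$.

For $m=3$, the same formula gives
$$\tau_{3,0}\propto e^{-3z/2}z^3\operatorname{Wr}[z+1,\ z^3+5z^2]=2e^{-3z/2}z^4\rho_3(z).$$
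The roots $-2\pm i$ give fundamental waves at $\big(-2A-\frac{12}5,\ \pm(A+\frac45)\big)$, and the core has indices $(1,2,4)$.

### 3.4 An exact link with Boussinesq rogue waves

The cubic $P$ also underlies the Boussinesq equation
$$u_{tt}+u_{xx}-(u^2)_{xx}-\tfrac13u_{xxxx}=0,\tag{3.17}$$
whose rogue waves are studied in [8, 19]. Here no limit is needed.

**Theorem 3.** *For $1\le\alpha\le N$, let*
$$f_\alpha(k)=(k+\tfrac12)^{-2\alpha}(1-k)^{-\alpha-1/2},\qquad\phi_\alpha(x,t)=\operatorname*{Res}_{k=-1/2}f_\alpha(k)\,e^{xk+itk^2}.$$
*Put $G=\int_x^\infty\phi\phi^\dagger dx$ and $\sigma=e^{Nx}\det G$. Then $\sigma$ is a positive polynomial, and $u=2\partial_x^2\ln\sigma$ solves (3.17) and tends to zero as $x^2+t^2\to\infty$. Moreover,*
$$\sigma(x,0)=c\,\rho_{2N+1}(x),\qquad c>0 .\tag{3.18}$$

For example, $N=1$ gives $\sigma\propto(x+2)^2+t^2+1$.

**Proof.** The $\phi_\alpha$ are $e^{-x/2+it/4}$ times linearly independent polynomials, so $\sigma$ is a positive polynomial. The decay follows from (3.6) after the substitutions $p=-2k$ and $(x,t)\mapsto(-x/2,t/2)$.

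Put $t_1=x$ and $t_2=it$, and add $t_3k^3$ to the exponent. The Gram determinant satisfies the bilinear KP equation [15]
$$(D_1^4+3D_2^2-4D_1D_3)\,\sigma\cdot\sigma=0 .$$
We have $(P-\frac14)f_\alpha=-f_{\alpha-1}$, and $f_0$ is holomorphic at $-\frac12$. So $\partial_{t_3}-\frac34\partial_x$ acts on $\phi$ as a constant matrix, and hence on $\sigma$ as a constant. The KP equation becomes $(D_x^4-3D_x^2-3D_t^2)\sigma\cdot\sigma=0$, which is the bilinear form of (3.17).

Now let $t=t_3=0$, so that $\phi$ is real. Define
$$I_\beta(k)=\int_x^\infty\phi_\beta(y,0)e^{yk}dy=-\operatorname*{Res}_{l=-1/2}\frac{f_\beta(l)e^{x(k+l)}}{k+l},\qquad\psi=e^{xk}-I^{T}G^{-1}\phi .$$
The residue formula continues $I_\beta$ beyond $\Re k<\frac12$. It shows that $e^{-xk}\psi$ is rational, with its only pole at $k=\frac12$. We check that $\psi/(k-\frac12)$ lies in $W_{N,-N-1}$.

At $k_1$, the definition of $G$ gives $\operatorname{Res}f_\alpha\psi=0$. Since $f_\alpha\,dk\propto(k-\frac12)^{-1}\epsilon_1^{-2\alpha}d\epsilon_1$, the coefficients of $\epsilon_1,\epsilon_1^3,\dots,\epsilon_1^{2N-1}$ in $\psi/(k-\frac12)$ vanish.

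At $k_2$, a contour enclosing both $l=-\frac12$ and $l=-k$ shows that $I_\beta(k)-f_\beta(-k)$ is holomorphic. Also $f_\beta(-k)\propto(k-\frac12)\epsilon_2^{-2\beta-1}$. So the polar part of $\psi/(k-\frac12)$ contains only odd powers of $\epsilon_2$, none below $-2N-1$.

By uniqueness, $\psi/(k-\frac12)=\psi_{N,-N-1}$ at $z=x$. Its expansion at infinity is
$$e^{xk}k^{-1}\Big(1+\frac{\frac12-\partial_x\ln\det G}{k}+O(k^{-2})\Big).$$
Comparison with (2.9) and (2.8) gives $\det G\propto e^{-Nx}\rho_{2N+1}(x)$. □

The complex singularities of this rogue wave at $t=0$ are therefore exactly the nonzero poles, in the variable $z$, of the algebraic solution of (2.1) with $n=2N+1$.

## 4. Lump patterns associated with Ohyama polynomials in the KPI equation

The KPI equation is
$$(u_t+6uu_x+u_{xxx})_x-3u_{yy}=0 .\tag{4.1}$$
For any local space in the disc, form $\sigma_0$ as in (3.3) with
$$\xi=(p-1)x+i(p^2-1)y-4(p^3-1)t .$$
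Up to an exponential factor, $\sigma_0$ is a KP Gram determinant with $(t_1,t_2,t_3)=(x,iy,-4t)$. Hence $u=2\partial_x^2\ln\sigma_0$ solves (4.1) [15]. It is rational and nonsingular, and it decays in space by (3.6).

Let $u^\Lambda$ be the solution given by the Taylor coefficients $[w^r]$, $r\in\Lambda$. The choice $\Lambda=(1)$ is the fundamental lump
$$u^{(1)}=2\partial_x^2\ln\big[(x-12t)^2+4y^2+\tfrac14\big].$$

**Theorem 4.** *Under the hypotheses of Theorem 1, uniformly for $(x,y)\in\mathbb R^2$ and bounded $t$,*
$$u=u^\Lambda(x,y,t)+\sum_{z_0}u^{(1)}(x-\hat x_0,y-\hat y_0,t)+O(|A|^{-1}),\tag{4.2}$$
*where $\hat x_0+2i\hat y_0$ equals the right side of (3.9).*

*In particular, $\mathcal L^A_{m,n}$ gives one fundamental lump for each root of $\rho_{m-n}$, with $\hat x_0+2i\hat y_0$ equal to the right side of (3.16). The core is $u^{\Lambda_{m+n}}$ if $m+n\ge1$, and is absent if $m+n=0$ or $-1$.*

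**Proof.** The exponent is (3.4) with $(x,t)$ replaced by $(x-12t,2y)$, plus the term
$$-4t(p-1)^2(p+2)=O(w^2).$$
For bounded $t$, this term changes neither the bounds on $S_r$ nor the leading term of $\Delta_0^\Lambda$. For bounded $k$ it is $O(|A|^{-2})$. So all estimates on $\Delta$ in the proof of Theorem 1 remain valid.

The derivative $\partial_x$ acts on $\Delta$ as the bounded derivation induced by multiplication by $p-1$, and this operator kills $\mathbf e_0$. Hence $\Phi(\Delta)=2\partial_x^2\ln\sigma_0$ is scale invariant, is Lipschitz near compact sets of nonzero vectors, and vanishes at $\mathbf e_0$. These are the only properties of $\Phi$ that were used. The hypotheses for $\mathcal L^A_{m,n}$ were checked in Theorem 2. □

For $n=L=0$ there is a single spectral point, so the solution is a higher-order lump with order-index vector $(1,3,\dots,2m-1)$. With the spaces in the Remark of Section 3.1, formula (4.2) gives a uniform version of [8, Theorem 3].

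## 5. Patterns associated with the fifth and sixth Painlevé equations

On the background $B=w^{M+1}$, large internal parameters produce patterns described by Wronskians of polynomials [4, 5, 7]. A classical property of the Wronski map [20] shows that every sufficiently small set of points arises in this way.

**Theorem 5.** *Let $z_1,\dots,z_D$ be distinct complex numbers, with $D\le\lfloor(M+1)^2/4\rfloor$. On the background $B=w^{M+1}$, Eq. (3.1) has a family of rogue waves that splits into exactly $D$ fundamental waves, located at $x+it=Az_l+O(1)$. The KPI equation has a family of higher-order lumps that splits in the same way at bounded times, with $x-12t+2iy=Az_l+O(1)$. With the locations (3.9), the errors are $O(|A|^{-1})$ uniformly in the plane.*

*In particular, the pole set of every rational solution of $\mathrm{P_V}$ or $\mathrm{P_{VI}}$ is both a rogue-wave pattern and a lump pattern.*

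**Proof.** Let $N=\lfloor(M+1)/2\rfloor$, so that $N(M+1-N)=\lfloor(M+1)^2/4\rfloor$. Consider the Grassmannian of $N$-dimensional spaces of polynomials of degree at most $M$. The Wronskian maps it to the projective space of polynomials of degree at most $N(M+1-N)$.

This map is linear in the Plücker coordinates. It is defined everywhere, because independent polynomials have a nonzero Wronskian. It is therefore a finite map between projective varieties of equal dimension, and so it is onto.

Choose a space with Wronskian $\prod_l(z-z_l)$, and write it as $\{\ell(e^{zk}):\ell\in\mathcal L\}$. The functionals have order at most $M$ at $k=0$, so $B\mathcal L=0$ and Lemma 3 applies.

Take $\mathcal L_A=\mathcal L$ in the variable $k$. For $r\notin\Lambda$, this space annihilates a monic polynomial of degree $r$ in $k$. Dividing that polynomial by $(2A)^r$ gives $H_r$. Theorems 1 and 4 now apply. If some $z_l=0$, then $|\Lambda|=1$ and the core is itself a fundamental wave. □

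This proof uses no property of $\mathrm{P_V}$ or $\mathrm{P_{VI}}$. It shows that general KPI lumps, and rogue waves with about $2\sqrt D$ components, can draw any $D$ points. Theorem 2 is much more specific: two components and one explicit family give all Ohyama polynomials.

## 6. Conclusion and discussions

We have shown that Ohyama polynomials predict rogue-wave and lump patterns, as asked in [8]. Near its double-root background, the spectral map of the Manakov system reduces to the cubic $k^3-\frac34k$. The Wronskians attached to the two critical points of this cubic are Ohyama polynomials times elementary factors. This yields the patterns, their cores and the closed-form locations (3.16), with a uniform error bound. The same cubic makes the odd-index Ohyama polynomials exact time slices of Boussinesq tau functions.

For $\mathrm{P_V}$ and $\mathrm{P_{VI}}$, we have realized the poles of all rational solutions, but with a number of NLS components that grows with the number of poles. We have not decided whether one fixed $(1+1)$-dimensional system realizes all of them. The constants in our estimates also depend on $m$ and $n$, so the joint limit of large order and large $|A|$ remains to be studied.

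## References

1. M. Bertola and A. Tovbis, Comm. Pure Appl. Math. 66, 678 (2013).
2. B. Yang and J. Yang, Rogue wave patterns in the nonlinear Schrödinger equation, Physica D 419, 132850 (2021).
3. B. Yang and J. Yang, Rogue wave patterns associated with Okamoto polynomial hierarchies, arXiv:2208.03214.
4. G. Zhang, P. Huang, B.-F. Feng and C. Wu, Rogue waves and their patterns in the vector nonlinear Schrödinger equation, arXiv:2211.05603.
5. H. Lin and L. Ling, Vector rogue wave patterns of the multi-component nonlinear Schrödinger equation and generalized mixed Adler–Moser polynomials, arXiv:2502.12424.
6. Z. Deng, H. Lin and L. Ling, Coexistence of two distinct rogue wave patterns in the coupled nonlinear Schrödinger equation, arXiv:2604.26757.
7. H. Chen, D. Wu, C. Wu and G. Zhang, Vector rogue wave patterns associated with generalized Hermite and Okamoto polynomials, arXiv:2609.14457.
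8. B. Yang and J. Yang, Rogue-wave and lump patterns associated with the third Painlevé equation, arXiv:2604.23275.
9. W.-K. Xie and G.-F. Yu, Higher-order lump patterns and special polynomials associated with Painlevé equations in the hyperbolic Toda lattice and its variant, arXiv:2612.44567.
10. Y. Ohyama, H. Kawamuko, H. Sakai and K. Okamoto, Studies on the Painlevé equations V, J. Math. Sci. Univ. Tokyo 13, 145 (2006).
11. P. A. Clarkson, The third Painlevé equation and associated special polynomials, J. Phys. A 36, 9507 (2003).
12. J. W. E. Harrow and A. N. W. Hone, Confluent Darboux transformations and Wronskians for algebraic solutions of the Painlevé III ($D_7$) equation, arXiv:2503.12696.
13. Y. Ohta, T. Masuda and K. Kajiwara, Determinant solutions of the Toda lattice equation and Ohyama polynomials; cited in arXiv:2612.43562, which treats a $q$-analogue.
14. G. Wilson, Bispectral commutative ordinary differential operators, J. Reine Angew. Math. 442, 177 (1993).
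15. R. Hirota, *The Direct Method in Soliton Theory* (Cambridge University Press, 2004).
16. Y. Ohta and J. Yang, General high-order rogue waves and their dynamics in the nonlinear Schrödinger equation, Proc. R. Soc. A 468, 1716 (2012).
17. V. B. Matveev and M. A. Salle, *Darboux Transformations and Solitons* (Springer, 1991).
18. A. L. Sakhnovich, Inverse Problems 10, 699 (1994).
19. P. A. Clarkson and E. Dowie, Rational solutions of the Boussinesq equation and applications to rogue waves, arXiv:1609.00503.
20. D. Eisenbud and J. Harris, Divisors on general curves and cuspidal rational curves, Invent. Math. 74, 371 (1983).
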